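\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\scon}{\mathrm{sc}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Non-normal Schubert varieties]{On the non-normality of Schubert varieties:\\ An elementary proof}
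\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an absolutely almost simple group over $k(\!(t)\!)$ such that the characteristic of $k$ divides $\#\pi_1(G)$. Haines, Louren\c{c}o and Richarz proved, for tamely ramified $G$, that all but finitely many Schubert varieties in a partial affine flag variety of $G$ are non-normal, and they described the resulting singularities. We give a short proof of their theorem from basic Bruhat-Tits theory. It uses neither the normality theorem nor the reducedness theorem for simply connected groups, and it needs no hypothesis on ramification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schubert varieties in affine flag varieties govern the singularities of local models of Shimura varieties and of moduli spaces of shtukas. They are normal when the characteristic does not divide the order of the fundamental group of the derived group. This is due to Faltings \cite{Fal03} for split simply connected groups, to Pappas-Rapoport \cite{PR08} for tamely ramified groups, and to Fakhruddin-Haines-Louren\c{c}o-Richarz \cite{FHLR} and Louren\c{c}o \cite{Lou} in general. Haines-Louren\c{c}o-Richarz \cite{HLR} discovered that in the remaining characteristics normality almost always fails. The purpose of this paper is to give an elementary proof of their main theorem \cite[Thm.~1.1]{HLR}.

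Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be an absolutely almost simple semisimple group over $F=k(\!(t)\!)$. Fix an alcove $\ba$ of its Bruhat-Tits building and a facet $\bff$ in the closure of $\ba$. The Schubert varieties $S_w(\ba,\bff)$ are the closures of the Iwahori orbits in the partial affine flag variety $\Fl_{G,\bff}$. They are indexed by the infinite set $W/W_\bff$, where $W$ is the Iwahori-Weyl group.

\begin{thm}[Prop.~\ref{demazure.prop}, Prop.~\ref{finite.prop}, \S\ref{facets.sec}]\label{main.thm}
Suppose that $p$ divides $\#\pi_1(G)$.
\begin{enumerate}
\item The variety $S_w(\ba,\bff)$ is normal for only finitely many $w\in W/W_\bff$.
\item Every $S_w(\ba,\bff)$ is geometrically unibranch and regular in codimension $1$.
\item If $S_w(\ba,\bff)$ is not normal, then it has none of the following properties: \textup{(S2)}, Cohen-Macaulay, rational singularities, weakly normal, Frobenius split.
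\end{enumerate}
\end{thm}

As in \cite{HLR}, we compare $G$ with its simply connected cover $\phi\colon G_\scon\to G$. The induced map $S_{\scon,w}\to S_w$ on Schubert varieties is finite and birational. So $S_w$ is non-normal as soon as this map kills a non-zero tangent vector. The kernel of $d\phi$ supplies such vectors on the flag variety of $G_\scon$, and the difficulty is to show that one of them is tangent to a Schubert variety.

The shorter of the two arguments in \cite{HLR} (see the introduction and Rem.~5.13 there) settles this by quoting the reducedness of the loop group of $G_\scon$ \cite[Thm.~6.1]{PR08}. It also uses the normality of $S_{\scon,w}$ \cite[Thm.~8.4]{PR08}. The proofs of these theorems in \cite{PR08} involve Frobenius splittings, lifts to the Witt vectors and Kac-Moody theory. The longer argument computes tangent spaces of quasi-minuscule Schubert varieties \cite[\S6]{HLR}. It gives explicit bounds, and it is the starting point of the classifications by Bieker-Richarz \cite{BR} and Bieker \cite{Bie}. We replace these inputs by the following fact, whose proof takes one paragraph.

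\begin{lem}[Lem.~\ref{curve.lem}]
Every element of $\Lie G_\scon$ is the derivative at $0$ of a morphism $\mathbb A^1_F\to G_\scon$ sending $0$ to $1$.
\end{lem}

Such a morphism defines a curve $\mathbb A^1_k\to\Fl_{G_\scon,\ba}$. This curve lies in a Schubert variety because $\mathbb A^1_k$ is reduced and irreducible. If we choose its derivative in the kernel of $d\phi$, with a pole in $t$, then every Schubert variety for $G$ that contains its image is non-normal. Whether $S_{\scon,w}$ is normal plays no role. The rest of the geometry follows from two observations on Demazure resolutions: their fibers are connected, and their differential is injective at a gallery that meets no wall twice.

Several ideas are taken from earlier work. The passage from one non-normal Schubert variety to almost all of them is the Coxeter group argument in the proof of \cite[Thm.~2.5]{HLR}, where it is attributed to a referee. Lemma~\ref{etale.lem} is an infinitesimal version of \cite[Lem.~D.2]{HLR}, which uses negative loop groups. The role of repeated walls in the fibers of the Demazure resolution appears in work of Gaussent \cite{Gau}, based on the gallery description of Contou-Carr\`ere, and the connectedness of these fibers is classical. Generating a simply connected group by its root groups is also a step in the proofs of reducedness in \cite{Fal03,PR08,Lou}. The point here is that the first-order statement suffices, and that it can be proved in all cases at once. Curves are used to produce tangent vectors of affine Schubert varieties in \cite{Eic,PZ,KPZ}.

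In \cite{HLR} the group $G$ is tamely ramified. Our proof never uses this, so we omit the hypothesis. The wild case can also be reached by combining the method of \cite{HLR} with \cite{FHLR,Lou}. We do not recover the explicit bounds of \cite[\S6]{HLR}.

\subsection{Leitfaden}
Section~\ref{prelim.sec} lists the foundational facts that we quote. None of them concerns singularities or reducedness. Sections~\ref{demazure.sec} and~\ref{tangent.sec} prove parts (2) and (1) of Theorem~\ref{main.thm} in the neutral component of the full flag variety. Section~\ref{facets.sec} passes to general facets and deduces part (3).

\subsection{Conventions}
A variety is an integral separated $k$-scheme of finite type. A finite morphism of varieties that is bijective on $k$-points is a universal homeomorphism. In particular, a variety is geometrically unibranch if and only if its normalization is bijective on $k$-points. A variety $X$ is weakly normal if every finite birational universal homeomorphism from a variety onto $X$ is an isomorphism. We write $\cO=k[\![t]\!]$ and $k[\ve]=k[\ve]/(\ve^2)$.

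\section{Preliminaries on affine flag varieties}\label{prelim.sec}

The group $G$ is quasi-split by Steinberg's theorem. Let $S$ be a maximal split torus whose apartment $\mathscr A$ contains $\ba$, and let $T$ be its centralizer, a maximal torus. A subscript ``sc'' denotes the corresponding object for $G_\scon$. The two groups have the same building. We have $W=W_\aff\rtimes\Omega$, where $W_\aff$ is the Iwahori-Weyl group of $G_\scon$, and the stabilizer $\Omega$ of $\ba$ is finite \cite{HR08}. As $G$ is absolutely almost simple, $W_\aff$ is an irreducible affine Coxeter group. Hence every proper subset of its simple reflections generates a finite group. A \emph{panel} is a facet of codimension $1$.

\subsection{Schubert cells}\label{cells.sec}
Let $\cG_\bff$ be the parahoric group scheme of a facet $\bff$. For a $k$-algebra $R$, put $LG(R)=G(R(\!(t)\!))$ and $L^+\cG_\bff(R)=\cG_\bff(R[\![t]\!])$. The quotient $\Fl_{G,\bff}=LG/L^+\cG_\bff$ is an ind-projective ind-scheme. We abbreviate $\Fl=\Fl_{G,\ba}$ and $\Fl_\scon=\Fl_{G_\scon,\ba}$, and we denote base points by $e$. For $w\in W$, let $C_w$ be the $L^+\cG_\ba$-orbit of $we$ in $\Fl$, and let $S_w$ be its reduced closure. We use the following standard facts, for $G$ and for $G_\scon$.
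\begin{enumerate}
\item[(a)] The map $LG\to\Fl_{G,\bff}$ has sections \'etale locally. For $\bff$ in the closure of $\ba$, the map $\Fl\to\Fl_{G,\bff}$ is an \'etale locally trivial bundle. Its fiber $L^+\cG_\bff/L^+\cG_\ba$ is a smooth projective variety, equal to $\mathbb P^1$ if $\bff$ is a panel \cite[Thm.~1.4, Prop.~8.7]{PR08}.
\item[(b)] The cells $C_w$ partition $\Fl(k)$. We have $\dim C_w=l(w)$ and $S_w=\bigcup_{v\le w}C_v$ \cite[Prop.~2.8]{Ric13}. A bounded subset of $G(F)$ meets only finitely many Iwahori double cosets, since it moves $\ba$ by a bounded distance.
\item[(c)] For $w\in W_\aff$, both $C_{\scon,w}(k)$ and $C_w(k)$ are the set of alcoves of the building in relative position $w$ to $\ba$ \cite[\S5.2]{BT84}, \cite{HR08}. So $\phi$ induces a map $S_{\scon,w}\to S_w$ that is bijective on $k$-points.
\item[(d)] Among the alcoves adjacent to a given panel of type $s$, one lies in a cell $C_{\scon,y}$ with $y<ys$, and all the others lie in $C_{\scon,ys}$. A gallery without repetitions whose type is a reduced word crosses no wall twice. These are general properties of buildings \cite[Ch.~3, 5]{AB08}.
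\end{enumerate}

\subsection{Root vectors}
Put $\fg=\Lie G$. For a facet $\bff\subset\mathscr A$, let $\fg_\bff=\Lie\cG_\bff$, an $\cO$-lattice in $\fg$. We write $1+\ve X$ for the point of $LG(k[\ve])=G(F[\ve])$ attached to $X\in\fg$. For $y\in W_\aff$, the stabilizer of $ye$ in $LG$ is $L^+\cG_{y\ba}$. By (a), the map $X\mapsto(1+\ve X)ye$ therefore gives an identification
\begin{equation}\label{tangent.eq}
T_{ye}\Fl=\fg/\fg_{y\ba}.
\end{equation}
It is compatible with $\phi$.

An \emph{affine root} is a closed half-space $\alpha\subset\mathscr A$ bounded by a wall. Its \emph{direction} is the non-divisible root $a$ of $(G,S)$ that is bounded below on $\alpha$. The affine roots of a given direction are nested, and we let $\alpha^+$ be the smallest one that strictly contains $\alpha$. Bruhat-Tits attach to $\alpha$ the unique smooth affine $\cO$-model $\cU_\alpha$ of the root group $U_a$ whose $\cO$-points are the elements of $U_a(F)$ fixing $\alpha$. Put $\fu_\alpha=\Lie\cU_\alpha$. If $\alpha\subset\beta$, the identity of $U_a$ extends to $\cU_\beta\to\cU_\alpha$, so $\fu_\beta\subset\fu_\alpha$. The open cell of $\cG_\bff$ gives
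\begin{equation}\label{lattice.eq}
\fg_\bff=\Lie\mathcal T\oplus\bigoplus_a\fu_{\alpha(a,\bff)}
\;\subset\;\Lie T\oplus\bigoplus_a\Lie U_a=\fg.
\end{equation}
Here $\mathcal T$ is the connected N\'eron model of $T$, and $\alpha(a,\bff)$ is the smallest affine root of direction $a$ containing $\bff$. For all this, see \cite[\S\S1.7, 3.8, 4.3, 4.6]{BT84}. The central isogeny $\phi$ identifies the root groups of $G_\scon$ and $G$, and hence also their lattices $\fu_\alpha$.

Given $\alpha$, take a panel $\bp$ in its wall and the alcove $\bc\subset\mathscr A$ that is adjacent to $\bp$ and not contained in $\alpha$. By \eqref{lattice.eq} we have $\fu_\alpha/\fu_{\alpha^+}=\fg_\bp/\fg_\bc$, and by (a) this is a tangent space of $\mathbb P^1$. So we may choose $X_\alpha\in\fu_\alpha\setminus\fu_{\alpha^+}$. We view $X_\alpha$ as an element of both $\fg_\scon$ and $\fg$.

\begin{lem}\label{independent.lem}
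For an alcove $\bc\subset\mathscr A$, the vectors $X_\alpha$ with $\bc\not\subset\alpha$ are $k$-linearly independent in $\fg/\fg_\bc$.
\end{lem}

\begin{proof}
By \eqref{lattice.eq}, it suffices to consider a relation involving a single direction $a$. Let $\alpha$ be the smallest affine root occurring in it. All the other occurring roots contain $\alpha^+$, and so does $\alpha(a,\bc)$. This forces $X_\alpha\in\fu_{\alpha^+}$, a contradiction.
\end{proof}

\section{Demazure resolutions in codimension one}\label{demazure.sec}

Fix $w\in W_\aff$ and a reduced word $w=s_1\cdots s_n$. Let $\bff_i$ be the panel of $\ba$ fixed by $s_i$, and let $q_i\colon\Fl_\scon\to\Fl_{G_\scon,\bff_i}$ be the corresponding $\mathbb P^1$-bundle. With the convention $x_0=e$, the Demazure variety is
\[
D=\big\{(x_1,\dots,x_n)\in(\Fl_\scon)^n\;\big|\;q_i(x_{i-1})=q_i(x_i)\text{ for }1\le i\le n\big\}.
\]
It is a tower of $\mathbb P^1$-bundles, hence a smooth proper variety of dimension $n$. Its $k$-points are the galleries of type $(s_1,\dots,s_n)$ starting at $\ba$, with repetitions allowed. By (d) and the subword description of the Bruhat order, the last projection has image $S_{\scon,w}$. We obtain proper surjections
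\[
\pi\colon D\longrightarrow S_{\scon,w}\longrightarrow S_w.
\]

\begin{lem}\label{connected.lem}
The fibers of $\pi$ over $k$-points are connected.
\end{lem}

\begin{proof}
By (c), we may replace $\pi$ by $D\to S_{\scon,w}$. We use induction on $n$, the case $n=0$ being trivial. Let $\pi'\colon D'\to S_{\scon,w'}$ be the map for $w'=s_1\cdots s_{n-1}$. The fiber of $D$ over $x\in S_{\scon,w}(k)$ is $\pi'^{-1}(\Lambda)$, where $\Lambda=q_n^{-1}(q_n(x))\cong\mathbb P^1$. By (b) and (d), the non-empty set $\Lambda\cap S_{\scon,w'}$ is a point or all of $\Lambda$. Its preimage is connected, because $\pi'$ is closed and surjective with connected fibers.
\end{proof}

\begin{lem}\label{etale.lem}
If $y\le w$ and $l(y)\ge n-1$, then $\pi$ is an isomorphism over a neighborhood of $ye$.
\end{lem}

\begin{proof}
Write $y=\sigma_1\cdots\sigma_n$, where $\sigma_i=s_i$ for all $i$ except for at most one index $j$, for which $\sigma_j=1$. Put $y_i=\sigma_1\cdots\sigma_i$ and $\bc_i=y_i\ba$ for $0\le i\le n$. Then $x=(y_1e,\dots,y_ne)$ is a point of $\pi^{-1}(ye)$. For $1\le i\le n$, let $H_i$ be the wall containing the panel $\bp_i=y_{i-1}\bff_i=y_i\bff_i$.

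The walls $H_1,\dots,H_n$ are pairwise distinct. If $y=w$, this is (d). Otherwise, let $\bc'$ be the mirror image of $\bc_{j-1}=\bc_j$ in $H_j$. The three galleries
\[
(\bc_0,\dots,\bc_{j-1},\bc_{j+1},\dots,\bc_n),\qquad
(\bc_0,\dots,\bc_{j-1},\bc'),\qquad
(\bc',\bc_j,\dots,\bc_n)
\]
have the reduced types $s_1\cdots\widehat{s_j}\cdots s_n$, $s_1\cdots s_j$ and $s_j\cdots s_n$. They cross the walls $H_i$ with $i\ne j$, with $i\le j$, and with $i\ge j$, respectively. Any two indices occur together in one of these lists, so (d) applies again.

Let $\alpha_i$ be the affine root bounded by $H_i$ that does not contain $\bc_i$. The $\alpha_i$ are pairwise distinct. None of them contains $\bc_n$, since the gallery does not cross $H_i$ after step $i$. As $\bp_i\subset\alpha_i$, we have $X_{\alpha_i}\in\fg_{\scon,\bp_i}$, so $g_i=1+\ve X_{\alpha_i}$ fixes $q_i(y_ie)$. Hence
\[
(y_1e,\dots,y_{i-1}e,\;g_iy_ie,\dots,g_iy_ne)\in D(k[\ve])
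\]
is a tangent vector at $x$. Under \eqref{tangent.eq}, its image in $T_{ye}\Fl=\fg/\fg_{\bc_n}$ is $X_{\alpha_i}$. By Lemma~\ref{independent.lem}, the differential of $\pi$ at $x$ has rank $n=\dim T_xD$, so it is injective.

Thus $x$ is a reduced isolated point of the fiber $\pi^{-1}(ye)$. By Lemma~\ref{connected.lem}, it is the whole fiber. Being proper, $\pi$ is then finite over a neighborhood of $ye$, and by Nakayama's lemma it is a closed immersion over a smaller one. A surjective closed immersion into a reduced scheme is an isomorphism.
\end{proof}

\begin{prop}\label{demazure.prop}
Let $w\in W_\aff$.
\begin{enumerate}
\item The variety $S_w$ is geometrically unibranch and regular in codimension $1$.
\item If $S_w$ is normal, then $S_{\scon,w}\to S_w$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $D$ is normal, $\pi$ factors through a surjection onto the normalization of $S_w$. The fibers of the normalization over $k$-points are therefore connected by Lemma~\ref{connected.lem}. They are also finite, hence single points. The singular locus of $S_w$ is a union of cells, and by Lemma~\ref{etale.lem} these have dimension at most $n-2$.

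(2) The map $S_{\scon,w}\to S_w$ is proper and bijective, hence finite. It is birational because $\pi$ is, by the case $y=w$ of Lemma~\ref{etale.lem}. A finite birational map onto a normal variety is an isomorphism.
\end{proof}

\section{A tangent vector at the base point}\label{tangent.sec}

\subsection{Polynomial curves}
The following lemma is where simple connectedness enters.

\begin{lem}\label{curve.lem}
For every $X\in\fg_\scon$ there is $\gamma\in G_\scon(F[\lambda])$ with $\gamma\equiv1+\lambda X\bmod\lambda^2$.
\end{lem}

\begin{proof}
Let $M\subset\fg_\scon$ be the set of those $X$ for which such a $\gamma$ exists. Multiplying curves, rescaling $\lambda$ and conjugating show that $M$ is an $F$-subspace stable under $\Ad G_\scon(F)$. Let $X,Y\in M$, and let $\gamma$ be a curve for $X$. The polynomial
\[
\Ad(\gamma(\lambda))Y=Y+\lambda[X,Y]+\cdots
\]
takes values in $M$ for all $\lambda\in F$. As $F$ is infinite, its coefficients lie in $M$. So $M$ is a Lie subalgebra. Let $U^\pm$ be the unipotent radicals of the two members of an opposite pair of Borel $F$-subgroups containing $T_\scon$. As $F$-varieties they are affine spaces \cite[Thm.~21.20]{Bor91}, so $M\supset\Lie U^\pm$. Hence $M\otimes_F\bar F$ contains the root space of every absolute root $b$. Bracketing the root spaces of $b$ and $-b$, we see that it contains the differential of the coroot $b^\vee$. These differentials span $\Lie T_\scon\otimes_F\bar F=X_*(T_\scon)\otimes\bar F$, because the coroots generate $X_*(T_\scon)$. Thus $M=\fg_\scon$.
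\end{proof}

\subsection{Application to normality}

\begin{prop}\label{finite.prop}
Suppose that $p$ divides $\#\pi_1(G)$.
\begin{enumerate}
\item There is $v\in W_\aff$ such that $S_w$ is non-normal for all $w\ge v$ in $W_\aff$.
\item Only finitely many $w\in W_\aff$ fail to satisfy $w\ge v$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The inclusion $X_*(T_\scon)\subset X_*(T)$ has index $\#\pi_1(G)$, so it is not injective after tensoring with $\bar F$. Hence the kernel of $d\phi\colon\fg_\scon\to\fg$ is a non-zero $F$-vector space. It cannot be contained in the lattice $\fg_{\scon,\ba}$. Choose $z\in\ker(d\phi)\setminus\fg_{\scon,\ba}$, and choose $\gamma\equiv1+\lambda z\bmod\lambda^2$ as in Lemma~\ref{curve.lem}. Through the inclusion $F[\lambda]\subset k[\lambda](\!(t)\!)$, the element $\gamma$ is a $k[\lambda]$-point of $LG_\scon$. It defines a morphism
\[
c\colon\mathbb A^1_k\longrightarrow\Fl_\scon,\qquad\lambda\longmapsto\gamma(\lambda)e.
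\]
By \eqref{tangent.eq}, its derivative $\xi\in T_e\Fl_\scon=\fg_\scon/\fg_{\scon,\ba}$ at $0$ is the class of $z$. So $\xi\ne0$, while the image of $\xi$ in $T_e\Fl$ vanishes.

The set $\gamma(k)\subset G_\scon(F)$ is bounded, since a polynomial over $F$ is bounded on $k$. By (b), the curve $c$ meets only finitely many cells. As $\mathbb A^1_k$ is irreducible and reduced, $c$ factors through $S_{\scon,v}$ for some $v\in W_\aff$. For $w\ge v$, the map $S_{\scon,w}\to S_w$ then kills the non-zero vector $\xi\in T_eS_{\scon,w}$, so it is not an isomorphism. By Proposition~\ref{demazure.prop}~(2), the variety $S_w$ is not normal.

(2) We recall the argument from the proof of \cite[Thm.~2.5]{HLR}. Let $N$ exceed the lengths of all elements in the finite groups generated by proper subsets of the simple reflections. Then a reduced word of length at least $N$ involves every simple reflection. If $l(w)\ge N\,l(v)$, cut a reduced word for $w$ into $l(v)$ consecutive pieces of length at least $N$. The $i$-th piece contains the $i$-th letter of a fixed reduced word for $v$. Hence $w\ge v$.
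\end{proof}

\subsection{The example of \texorpdfstring{$\PGL_2$}{PGL2}}
Let $G=\PGL_2$ and $p=2$. The kernel of $d\phi$ consists of the scalar matrices in $\mathfrak{sl}_2(F)$, and we may take $z=t^{-1}\cdot\mathrm{id}$. With $u=\lambda t^{-1}$, a suitable curve is
\[
\gamma=
\begin{pmatrix}1&u\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\u&1\end{pmatrix}
\begin{pmatrix}1+u&u\\u&1+u\end{pmatrix}
=\begin{pmatrix}1+u+u^3&u^2+u^3\\u^2&1+u+u^2\end{pmatrix}.
\]
Modulo $\lambda^2$, this is the scalar matrix $1+\lambda t^{-1}$. So the curve has non-zero derivative at $0$ in the flag variety of $\mathrm{SL}_2$, and zero derivative in that of $\PGL_2$.

\section{General facets and geometric properties}\label{facets.sec}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Let $w\in W/W_\bff$ and $X=S_w(\ba,\bff)$. Let $Y$ be the preimage of $X$ in $\Fl$. By (a), the map $Y\to X$ is smooth and surjective with irreducible fibers. So $Y$ is a closed $L^+\cG_\ba$-stable subvariety of $\Fl$, and therefore $Y=S_{w'\tau}$ for some $w'\in W_\aff$ and $\tau\in\Omega$ with $w'\tau W_\bff=w$. A representative of $\tau$ normalizes $L^+\cG_\ba$, and right multiplication by it gives $S_{w'}\cong Y$. We obtain a smooth surjection $S_{w'}\to X$. Since $\Omega$ is finite, the assignment $w\mapsto w'$ has finite fibers.

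Both the normalization and the singular locus commute with smooth base change. Hence $X$ is normal if and only if $S_{w'}$ is, and (1) follows from Proposition~\ref{finite.prop}. For the same reason, (2) follows from Proposition~\ref{demazure.prop}~(1).

For (3), suppose that $X$ is not normal. It is regular in codimension $1$, so by Serre's criterion it is not (S2), and in particular not Cohen-Macaulay. Having rational singularities requires $\cO_X=f_*\cO_{X'}$ for a proper birational map $f\colon X'\to X$ with $X'$ normal. This would make $X$ normal. By (2), the normalization of $X$ is a finite birational universal homeomorphism. It is not an isomorphism, so $X$ is not weakly normal. Finally, Frobenius split varieties are weakly normal \cite[Prop.~1.2.5]{BK05}, so $X$ is not Frobenius split.
\end{proof}

\begin{rmk}
The hypothesis on $p$ was used only to find the vector $z$. Parts (2) and (3) of Theorem~\ref{main.thm} hold without it.
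\end{rmk}

\end{document}
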